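\documentclass[12pt,notitlepage,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Pinf}{\mathcal{P}^{\infty}}
\newcommand{\Ceq}{\mathcal{C}^{\infty}_{n-2\sigma}}
\newcommand{\Cless}{\mathcal{C}^{\infty}_{<(n-2\sigma)}}
\newcommand{\step}[1]{\smallskip\noindent\underline{Step #1}.}

\title{A short proof of an existence theorem for a fractional Nirenberg equation under a flatness hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize
\noindent{\bf Abstract.} We give a short proof of the theorem of Abdelhedi, Chtioui and Hajaiej on the prescribed $\sigma$-curvature problem on $S^n$, for functions whose flatness orders satisfy $1<\beta\le n-2\sigma$. No pseudo-gradient at infinity is constructed and no pointwise blow-up estimate is used. We count the subcritical solutions below a fixed energy level. One expansion of the gradient locates them and gives their degrees, and translation by constants shows that these degrees add up to zero. The proof applies to all $0<\sigma<n/2$ and to functions of class $C^1$.\\
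{\bf MSC 2020:} 35J60, 35B33, 35R11, 47H11, 58E05.\\
{\bf Key words:} Fractional Laplacian, critical exponent, $\sigma$-curvature, subcritical approximation, Leray--Schauder degree.\par}

\section{Introduction and main results}

Fractional powers of the Laplacian occur in models with long-range interactions and in conformal geometry. The nonlinear equations they generate have been studied intensively since the work of Caffarelli and Silvestre \cite{CS}. This paper is concerned with the fractional Nirenberg equation
\begin{equation}\label{main}
P_\sigma u=c(n,\sigma)\,K\,u^{\frac{n+2\sigma}{n-2\sigma}},\qquad u>0,\qquad u\in H^\sigma(S^n),
\end{equation}
on the unit sphere $(S^n,g_0)$, $n\ge2$. Here $K$ is a positive function, $c(n,\sigma)=\Gamma(\frac n2+\sigma)/\Gamma(\frac n2-\sigma)$, and
$$
P_\sigma=\frac{\Gamma(B+\frac12+\sigma)}{\Gamma(B+\frac12-\sigma)},\qquad B=\sqrt{-\Delta_{g_0}+\Big(\frac{n-1}{2}\Big)^2}.
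$$

The solvability of \eqref{main} depends on how flat $K$ is at its critical points. Throughout, \emph{normal coordinates} are geodesic normal coordinates for $g_0/4$. They have the scale of the stereographic chart at its origin; see Remark \ref{reading}.

\medskip
\noindent$(f)_\beta$\quad $K$ is positive and of class $C^1$. Each critical point $y$ is the centre of a system of normal coordinates in which
$$
K(x)=K(y)+\sum_{k=1}^n b_k|x_k|^\beta+R(x),\qquad \nabla R(x)=o(|x|^{\beta-1}),
$$
where $\beta=\beta(y)$, all $b_k=b_k(y)$ are nonzero, and $\sum_k b_k\ne0$.
\medskip

Jin, Li and Xiong \cite{JLX1,JLX2,JLX3} treated the range $n-2\sigma<\beta<n$ by pointwise blow-up analysis. That method was carried to $\beta=n-2\sigma$, under further hypotheses, in \cite{LTWZ,LTZ}. The range $1<\beta\le n-2\sigma$ was studied by Abdelhedi, Chtioui and Hajaiej \cite{ACH} with the theory of critical points at infinity of Bahri \cite{B} and Bahri--Coron \cite{BC}. Their proof builds a pseudo-gradient on more than ten regions and glues the pieces together. Critical points at infinity are also the method of the later existence results \cite{AB,ASCG} for $0<\sigma<n/2$. Our aim is to prove the theorem of \cite{ACH} without this construction.

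We first fix the notation. Put $m=n-2\sigma$. Let $\K$ be the set of critical points of $K$, which is finite under $(f)_\beta$, and let
$$
\K^+=\Big\{y\in\K:\ \sum_k b_k(y)<0\Big\},\qquad \K_{n-2\sigma}=\{y\in\K:\ \beta(y)=m\},
$$
$$
\tilde i(y)=\sharp\{k:\ b_k(y)<0\},\qquad G(x,y)=(1-\cos d(x,y))^{-m/2},
$$
where $d$ is the distance of $g_0$. To a subset $\tau=\{y_1,\dots,y_p\}$ of $\K$ we attach the integer
$$
i(\tau)_\infty=p-1+\sum_{j=1}^p\big(n-\tilde i(y_j)\big)
$$
and a symmetric matrix $M(\tau)$. Its entries are
\begin{equation}\label{matrix}
M_{ii}=\frac mn\,\tilde c_1(y_i)\,\frac{-\sum_k b_k(y_i)}{K(y_i)^{n/2\sigma}},\qquad
M_{ij}=-\frac{2^{m/2}\,c_1\,G(y_i,y_j)}{[K(y_i)K(y_j)]^{m/4\sigma}}\quad(i\ne j),
\end{equation}
except that for $i\ne j$ we set $M_{ij}=0$ unless both $y_i$ and $y_j$ lie in $\K_{n-2\sigma}$. The constants are
$$
c_1=\int_{\R^n}\frac{dz}{(1+|z|^2)^{(n+2\sigma)/2}},\qquad
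\tilde c_1(y)=\int_{\R^n}\frac{|z_1|^{\beta(y)}}{(1+|z|^2)^n}\,dz .
$$
Let $\rho(\tau)$ be the least eigenvalue of $M(\tau)$. The nondegeneracy hypothesis is

\medskip
\noindent$(A_1)$\quad $\rho(\tau)\ne0$ for every nonempty $\tau\subset\K_{n-2\sigma}$.
\medskip

\noindent Finally, $\Ceq$ is the family of nonempty $\tau\subset\K_{n-2\sigma}$ with $\rho(\tau)>0$, and $\Cless$ is the family of nonempty subsets of $\K^+\setminus\K_{n-2\sigma}$.

\begin{thm}\label{TH}
Let $0<\sigma<n/2$, and let $K$ satisfy $(A_1)$ and $(f)_\beta$ with $1<\beta(y)\le n-2\sigma$ for all $y\in\K$. Put
$$
\Sigma_1=\sum_{\tau\in\Ceq}(-1)^{i(\tau)_\infty},\qquad
\Sigma_2=\sum_{\tau'\in\Cless}(-1)^{i(\tau')_\infty}.
$$
If $\Sigma_1+\Sigma_2-\Sigma_1\Sigma_2\ne1$, then \eqref{main} has a solution.
\end{thm}

\begin{rem}\label{reading}
This is \cite[Theorem 1.1]{ACH}, where $\Sigma_1\Sigma_2$ is written as a double sum, $\sigma<1$, $K\in C^2$, and more is asked of $R$. On three points the statement printed in the arXiv version has to be read in the light of its proof, and we do so.

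(i) Tuples are counted up to order, since they label sums of bubbles.

(ii) On $\K_{n-2\sigma}$ the exponent in $\tilde c_1$ is $n-2\sigma$, as in Section 3 of \cite{ACH}. The exponent $n-2$ in its introduction is a misprint.

(iii) The factor $2^{m/2}$ in \eqref{matrix} comes from the formula for the interaction of two bubbles in Section 3 of \cite{ACH}, which holds at the stereographic scale $|x|\sim d/2$. This is why we use $g_0/4$. Normal coordinates for $g_0$ give the same class of functions $K$, but they divide $b_k$ by $2^\beta$, so that the same theorem must then be written with $2^{-m/2}$ in \eqref{matrix}. For $m=2$ the result is a positive multiple of the matrix found in \cite{LTZ}. We claim nothing for the factor $2^{m/2}$ combined with coordinates for $g_0$; by \eqref{reduced} below, that matrix is not the one which governs blow-up.
\end{rem}

Counting subcritical solutions by degree goes back to Schoen--Zhang \cite{SZ} and Li \cite{Li}. The role of the least eigenvalue and of a convex reduced function is also known from \cite{Li}; see \cite{LTZ} as well. Those papers control all subcritical solutions by pointwise estimates. The idea of keeping only solutions of bounded energy and zero weak limit, and of using the topology of sublevel sets, is taken from Malchiodi and Mayer \cite{MM1,MM2,MM3}. They treat Morse functions for $\sigma=1$, and their work is the closest to ours in method. The parametrization near sums of bubbles and the coercivity estimate come from \cite{B,BC}.

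Three observations make the proof short. First, adding a positive constant to a function raises its energy by at most a fixed amount. This determines the total degree, and solutions of large energy never have to be studied. Second, if two bubbles concentrate at the same point, then $K$ drops out of the dilation equation of the more concentrated one. This excludes towers and clusters together, after which all flatness orders are handled by one matrix equation. Third, the expansion of the gradient needs only two sign conditions in place of the equation. It therefore applies along a linear homotopy and gives the local degree, with no Lyapunov--Schmidt reduction and no expansion of the Hessian.

Section 2 sets up the subcritical problem and states the three general theorems that we quote: the Poincar\'e--Hopf formula, the profile decomposition in $H^\sigma$, and the classification of solutions for constant $K$. In Section 3 we locate and count the solutions of bounded energy. Theorem \ref{TH} is proved in Section 4, and the expansion of the gradient in the appendix.

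\section{Preliminary results}

Put $q=\frac{n+2\sigma}{n-2\sigma}$ and $P=P_\sigma/c(n,\sigma)$. Integrals without a domain are taken over $S^n$ for the volume of $g_0/4$. We give $H=H^\sigma(S^n)$ the scalar product $\langle u,v\rangle=\int vPu$. Recall that $H$ embeds in $L^{q+1}$, compactly in $L^t$ for $t<q+1$, and that $P^{-1}$ has a positive kernel (see \cite{Be,JLX3}). The eigenvalues of $P$ on the spherical harmonics of degree $0,1,2,\dots$ are $1<q<q_2<\cdots$.

For $0<\e<(q-1)/2$ let $f(t)=t_+^{q-\e}$ and
$$
I(u)=I_\e(u)=\frac12\|u\|^2-\frac1{q+1-\e}\int Ku_+^{q+1-\e},\qquad I^L=\{u\in H:\ I(u)\le L\}.
$$
Since the exponent is subcritical, $I$ is a $C^2$ functional with the Palais--Smale property, and $\nabla I(u)=u-P^{-1}(Kf(u))$ is a compact perturbation of the identity. The nonzero critical points are the positive solutions of $Pu=Ku^{q-\e}$. Testing with $u$ shows that they satisfy
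\begin{equation}\label{lower}
\|u\|\ge c,\qquad I(u)\ge c\|u\|^2 .
\end{equation}
Here and below, $c$ and $C$ are positive constants independent of $\e$.

We use the Poincar\'e--Hopf formula in the following form (see \cite[Chapter II, \S3]{Ch}). Let $L_0<L$ be regular values of $I$. Let $\Oo$ be a bounded open set with no critical point on its boundary, whose critical points are exactly those with $L_0<I<L$. Then
\begin{equation}\label{PH}
\deg(\nabla I,\Oo,0)=\chi(I^{L},I^{L_0}).
\end{equation}
Indeed, a Marino--Prodi perturbation \cite{MP} makes these critical points nondegenerate without changing either side, and both sides are then $\sum(-1)^{\text{Morse index}}$.

\begin{lem}\label{acyclic}
There is $C_0>0$, independent of $\e$, with the following property. If $L\in\R$ and $I$ has no critical value in $[L,L+C_0]$, then $I^L$ has the homology of a point.
\end{lem}

\begin{proof}
Since $P1=1$, for every $u\in H$ and every constant $t\ge0$ we have
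$$
I(u+t)-I(u)=\int\Big(\int_{u(x)}^{u(x)+t}\big(s-K(x)f(s)\big)\,ds\Big)dx\le C_0,
$$
because $s-K(x)f(s)$ is positive only for $s$ in a fixed bounded interval. Moreover $I(u+t)\to-\infty$ as $t\to\infty$, uniformly for $u$ in any ball $\mathcal B$. Thus $\mathcal B+t\subset I^L$ for large $t$.

A cycle in $I^L$ lies in some ball $\mathcal B$. Translation moves it inside $I^{L+C_0}$ into the convex set $\mathcal B+t\subset I^L$. So the inclusion $I^L\subset I^{L+C_0}$ induces zero in reduced homology. By the deformation lemma it also induces an isomorphism.
\end{proof}

We turn to the bubbles. Let $\ell(x,y)=\sin\frac{d(x,y)}2$, so that $\ell^{-m}=2^{m/2}G$. For $a\in S^n$ and $\lambda\ge1$ put
$$
\delta_{a,\lambda}=(\lambda/X)^{m/2},\qquad X=1+(\lambda^2-1)\,\ell(\cdot,a)^2 .
$$
Then $P\delta_{a,\lambda}=\delta_{a,\lambda}^q$ and
\begin{equation}\label{size}
\lambda^{-m/2}\le\delta_{a,\lambda}\le\lambda^{-m/2}\ell(\cdot,a)^{-m}.
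\end{equation}
A M\"obius transformation $\varphi$ defines an operator $gu=|\det d\varphi|^{1/(q+1)}u\circ\varphi$. It is an isometry of $H$ and of $L^{q+1}$, and $P(gu)=(g1)^q(Pu)\circ\varphi$. The functions $g1$ are exactly the bubbles. If $\delta_{a,\lambda}$ is identified with the point of hyperbolic $(n+1)$-space at distance $\log\lambda$ from the origin in the direction $a$, then these operators act as the hyperbolic isometries. We say that a sequence of operators $g$ \emph{diverges} if $g1=\delta_{a,\lambda}$ with $\lambda\to\infty$. In that case $g\phi\rightharpoonup0$ for all $\phi\in H$, by \eqref{size} and the density of bounded functions.

Suppose that $a\to y$ and $\lambda\to\infty$. In normal coordinates at $y$, let $D_0=\lambda\partial_\lambda$ and $D_k=\lambda^{-1}\partial_{a_k}$ for $1\le k\le n$. One or two of these derivatives, applied to $\delta=\delta_{a,\lambda}$, give a function bounded by $C\delta$. Under the substitution $x=a+z/\lambda$, the function $X$ is comparable to $1+|z|^2$, and
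\begin{equation}\label{rescale}
X\to1+|z|^2,\qquad D_0X\to2|z|^2,\qquad D_kX\to-2z_k .
\end{equation}
For several bubbles $\delta_i=\delta_{a_i,\lambda_i}$ we write $X_i$ and $D_{ik}$, and for $i\neq j$ we put
$$
e_{ij}=\langle\delta_i,\delta_j\rangle,\qquad
Q_{ij}=\frac{\lambda_i}{\lambda_j}+\frac{\lambda_j}{\lambda_i}+\Big(\lambda_i-\frac1{\lambda_i}\Big)\Big(\lambda_j-\frac1{\lambda_j}\Big)\ell(a_i,a_j)^2 .
$$

\begin{lem}\label{inter}
We have $e_{ij}=e(Q_{ij})$ for a positive function $e$ such that $e(Q)\sim c_1Q^{-m/2}$ and $Qe'(Q)\sim-\frac m2e(Q)$ as $Q\to\infty$. For fixed $1<t<n/m$,
$$
\int\delta_i^{q+1-t}\delta_j^t\le Ce_{ij}^t .
$$
\end{lem}

\begin{proof}
By the hyperbolic law of cosines, some operator $g$ maps $(\delta_i,\delta_j)$ to $(1,\delta)$, where $\delta=\delta_{a,\lambda}$ and $\lambda+\lambda^{-1}=Q_{ij}$. Hence $e_{ij}=\int\delta=\int\delta^q$, and $\int\delta^q\sim c_1\lambda^{-m/2}$ by \eqref{rescale}. The bounded function $D_0\delta/\delta$ tends to $-m/2$ away from $a$, so \eqref{size} and dominated convergence give $D_0\int\delta\sim-\frac m2\int\delta$. The last integral in the statement equals $\int\delta^t$, which is $O(\lambda^{-mt/2})$ by \eqref{size}.
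\end{proof}

From now on we consider sequences along which $\e\to0$. We omit the index of the sequence and pass to subsequences freely. A sequence
$$
u=W+v,\qquad W=\sum_{i=1}^p\alpha_i\delta_i,\qquad p\ge1,\quad\alpha_i>0,
$$
is called \emph{concentrating} if $v$ is orthogonal to $T=\operatorname{span}\{\delta_i,\,D_{ik}\delta_i:\ 1\le i\le p,\ 0\le k\le n\}$ and
\begin{gather*}
\|v\|\to0,\qquad a_i\to y_i,\qquad\lambda_i\to\infty,\qquad\lambda_i^\e\le C,\qquad Q_{ij}\to\infty,\\
\theta_i:=K(a_i)\,\alpha_i^{q-1-\e}\lambda_i^{-m\e/2}-1\to0 .
\end{gather*}
In particular $c\le\alpha_i\le C$. The next lemma is a form of Struwe's decomposition \cite{St}. As in \cite{PP}, we deduce it from G\'erard's theorem.

\begin{lem}\label{struwe}
If \eqref{main} has no solution, every bounded sequence of nonzero critical points of $I_\e$, with $\e\to0$, has a concentrating subsequence.
\end{lem}

\begin{proof}
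Transported to the sphere, G\'erard's theorem \cite{G} says the following about any bounded sequence $u$ in $H$. Along a subsequence there are at most countably many $\phi_j\in H\setminus\{0\}$, and sequences of M\"obius operators $g_j$, such that $g_i^{-1}g_j$ diverges for $i\ne j$, $g_j^{-1}u\rightharpoonup\phi_j$, $\sum\|\phi_j\|^2<\infty$, and
$$
\lim_{p\to\infty}\ \limsup\Big\|u-\sum_{j\le p}g_j\phi_j\Big\|_{L^{q+1}}=0 .
$$
In our case $u\rightharpoonup0$, since a nonzero weak limit would solve \eqref{main}. So each $g_j$ diverges. Write $g_j1=\delta_{a_j,\lambda_j}$ with $a_j\to y_j$. Then $\tilde u=g_j^{-1}u$ has the form $\delta_{a',\lambda_j}\,u\circ\varphi$, where $\varphi\to y_j$ almost everywhere, and
$$
P\tilde u=(K\circ\varphi)\,\delta_{a',\lambda_j}^{\,\e}\,\tilde u^{q-\e}.
$$
By \eqref{size}, the coefficient converges in every $L^t$, $t<\infty$, to the constant $K_j=K(y_j)\lim\lambda_j^{-m\e/2}\le\max K$. Thus $P\phi_j=K_j\phi_j^q$ with $\phi_j\ge0$. As $\phi_j\ne0$, we get $K_j>0$, that is, $\lambda_j^\e\le C$.

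The positive solutions of $P\phi=\phi^q$ in $H$ are the bubbles \cite{CLO,Li2}. After composing $g_j$ with a fixed operator, which does not change $y_j$ or $K_j$, we may therefore assume that $\phi_j$ is the constant $\alpha_j=K_j^{-1/(q-1)}$. So $\theta_j\to0$, and $\|\phi_j\|\ge c$ shows that there are finitely many profiles. The remainder $v=u-\sum\alpha_j\delta_j$ tends to zero in $L^{q+1}$, whence
$$
\|v\|^2=\int\Big(Kf(u)-\sum\alpha_j\delta_j^q\Big)v\to0 .
$$
By \eqref{lower} there is at least one profile.

Finally, minimize $\|u-\sum\alpha_j'\delta_j'\|$ over $|\alpha_j'-\alpha_j|\le\alpha_j/2$ and over bubbles $\delta'_j$ within hyperbolic distance $1$ of $\delta_j$. At a minimum, $\sum(\alpha_j'\delta_j'-\alpha_j\delta_j)\to0$. Applying $g_j^{-1}$ and taking weak limits, we see that $\alpha_j'\to\alpha_j$ and that the distance from $\delta_j'$ to $\delta_j$ tends to zero. The minimum is thus interior, which gives $v\perp T$ for the new parameters. The other properties are preserved.
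\end{proof}

\section{Characterization of the subcritical solutions of bounded energy for $1<\beta\le n-2\sigma$}

In this section $K$ satisfies $(A_1)$ and $(f)_\beta$ with $1<\beta\le m$. Let $\Pinf$ be the family of subsets $\tau\subset\K$ for which $M(\tau)$ is positive definite. We include the empty set, with $i(\emptyset)_\infty=-1$.

\begin{thm}\label{count}
Suppose that \eqref{main} has no solution. There is $L>0$ such that, for all small $\e$, the functional $I$ has no critical value in $[L,L+C_0]$ and
$$
\chi(I^L,I^{L_0})=\sum_{\tau\in\Pinf}(-1)^{i(\tau)_\infty+1}\qquad\text{for every }L_0<0 .
$$
\end{thm}

We first describe the sets in which the critical points will be found. Put
$$
N(z)=(1+|z|^2)^{-n},\qquad c_2=\frac m{q+1}\int_{\R^n}\frac{|z|^2}{1+|z|^2}\,N\,dz .
$$
For $\tau=\{y_1,\dots,y_p\}\subset\K$ write $\beta_i=\beta(y_i)$ and $\kappa_i=2c_2\beta_i^{-1}K(y_i)^{-m/2\sigma}$. If $\tau\in\Pinf$ is nonempty, the function
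$$
F(s)=\tfrac12\,s\cdot M(\tau)s-\sum_i\kappa_i\log s_i,\qquad s\in(0,\infty)^p,
$$
is strictly convex, and tends to $+\infty$ at the boundary and at infinity. Let $s^*$ be its only critical point. In the coordinates of $(f)_\beta$ at the points $y_i$, we parametrize $W=W_\xi$ by $\xi=(\alpha,s,\omega)$, where
\begin{equation}\label{param}
\lambda_i^{-\beta_i}=\e s_i^2,\qquad a_i=\e^{1/\beta_i}\omega_i,\qquad \omega_i\in\R^n .
\end{equation}
For a small fixed $\eta>0$ we define
$$
\Oo_\tau=\big\{W_\xi+v:\ |\theta_i|<\sqrt\e\ \ \forall i,\ \ |s-s^*|<\eta,\ \ |\omega|<\eta,\ \ v\perp T,\ \ \|v\|<\sqrt\e\big\}.
$$
We also put $\Oo_\emptyset=\{\|u\|<\sqrt\e\}$. Theorem \ref{count} rests on two propositions.

\begin{prop}\label{locate}
Every concentrating sequence of critical points has a subsequence lying in $\Oo_\tau$ for some nonempty $\tau\in\Pinf$.
\end{prop}

\begin{prop}\label{degree}
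Let $\tau\in\Pinf$. For small $\e$, the set $\Oo_\tau$ is open, its boundary contains no critical point, and $\deg(\nabla I,\Oo_\tau,0)=(-1)^{i(\tau)_\infty+1}$.
\end{prop}

\begin{proof}[\bf Proof of Theorem \ref{count}]
The sets $\Oo_\tau$ are bounded uniformly in $\e$, so $I<L$ on all of them for some fixed $L$. They are disjoint for small $\e$, because for $u\in\Oo_\tau$ the density $|u|^{q+1}$ converges to a measure whose support is $\tau$. By \eqref{lower}, Lemma \ref{struwe} and Proposition \ref{locate}, for small $\e$ they contain every critical point with $I\le L+C_0$. Since $I$ has no negative critical value, the theorem follows from \eqref{PH} and Proposition \ref{degree}.
\end{proof}

Both propositions come from one expansion. Consider a concentrating sequence. If $y_i\in\K$, we use the coordinates of $(f)_\beta$ at $y_i$. If $y_i\notin\K$, we use any normal coordinates at $y_i$ and set $\beta_i=1$. Define
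$$
\zeta_i=\lambda_ia_i,\qquad\gamma_i=\lambda_i^{-\beta_i}(1+|\zeta_i|)^{\beta_i-1},\qquad E=\e+\sum_i\gamma_i+\sum_{i\ne j}e_{ij},
$$
and note that $E\to0$. The number $\gamma_i$ measures the oscillation of $K$ at the scale of $\delta_i$. Along a subsequence, the limit
$$
\Phi_i(z)=\lim\gamma_i^{-1}\big(K(a_i+z/\lambda_i)-K(a_i)\big)
$$
exists, as we check in (a) and (b) below. For $1\le k\le n$ put
$$
A_{i0}=\frac{\int_{\R^n}(z\cdot\nabla\Phi_i)\,N\,dz}{(q+1)K(y_i)},\qquad A_{ik}=\frac{\int_{\R^n}(\partial_k\Phi_i)\,N\,dz}{(q+1)K(y_i)} .
$$
Call the index $i$ \emph{centred} if $y_i\in\K$ and $\zeta_i$ has a finite limit $\bar\zeta$.

\smallskip
(a) If $i$ is not centred, then $y_i\notin\K$ or $|\zeta_i|\to\infty$. In both cases $\Phi_i$ is a nonzero linear function. Its gradient is $\nabla K(y_i)$ in the first case, and the gradient of $\sum b_k|x_k|^{\beta_i}$ at $\lim a_i/|a_i|$ in the second. Hence \emph{$A_{i0}=0$, and $A_{ik}\ne0$ for some $k\ge1$}.

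(b) If $i$ is centred, then $\Phi_i(z)=(1+|\bar\zeta|)^{1-\beta_i}\sum_kb_k\big(|z_k+\bar\zeta_k|^{\beta_i}-|\bar\zeta_k|^{\beta_i}\big)$. The derivative of $|t|^{\beta_i}$ is odd and strictly increasing. Hence \emph{$\operatorname{sign}A_{ik}=\operatorname{sign}(b_k\bar\zeta_k)$ for $k\ge1$}.

\begin{lem}\label{expand}
Let $u$ be a concentrating sequence such that
\begin{equation}\label{signs}
I'(u)v\le0\qquad\text{and}\qquad\theta_i\,I'(u)\delta_i\ge0\quad\text{for all }i .
\end{equation}
Then $\|v\|^2=o(E)$, $\theta_i=O(E)$, and for $1\le k\le n$,
\begin{align}
I'(u)D_{i0}\delta_i&=\alpha_i(c_2\e+\gamma_iA_{i0})-\sum_{j\ne i}\alpha_jD_{i0}e_{ij}+o(E),\label{dil}\\
I'(u)D_{ik}\delta_i&=-\alpha_i\gamma_iA_{ik}-\sum_{j\ne i}\alpha_jD_{ik}e_{ij}+o(E).\label{tra}
\end{align}
\end{lem}

The proof is in the appendix. The interaction terms are controlled by Lemma \ref{inter}. We always have $|D_{ik}e_{ij}|\le Ce_{ij}$ for $0\le k\le n$. Since $D_{i0}Q_{ij}=Q_{ij}+O(\lambda_j/\lambda_i)$,
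\begin{equation}\label{good}
-D_{i0}e_{ij}\sim\tfrac m2\,e_{ij}\qquad\text{if }\lambda_j\le\lambda_i\text{ or }y_j\ne y_i .
\end{equation}
If $y_i\ne y_j$, then
\begin{equation}\label{far}
e_{ij}\sim\frac{2^{m/2}c_1G(y_i,y_j)}{(\lambda_i\lambda_j)^{m/2}}=O\big(\sqrt{\gamma_i\gamma_j}\big),\qquad D_{ik}e_{ij}=o(e_{ij})\quad(k\ge1).
\end{equation}
The bound $O(\sqrt{\gamma_i\gamma_j})$ uses $\beta\le m$. It improves to $o(E)$ unless $\beta_i=\beta_j=m$.

The matrix $M$ now appears as follows. Let $J$ be a set of indices whose limits $y_i$ are distinct and form a set $\tau\subset\K$. Suppose that for $i\in J$ we have $\zeta_i\to0$, $\gamma_i\ge cE$, and $e_{ij}=o(E)$ for all $j\notin J$. For $i\in J$ we then have $\lambda_i^{-\beta_i}\sim\gamma_i\ge c\e$, so $\lambda_i^\e\to1$ and $\alpha_i\to K(y_i)^{-m/4\sigma}$. Euler's identity gives $\alpha_i^2A_{i0}\to-\frac{\beta_i}2M_{ii}$. With $s=(s_i)_{i\in J}$ defined by \eqref{param}, formulas \eqref{dil}, \eqref{good} and \eqref{far} yield
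\begin{equation}\label{reduced}
\alpha_i\,I'(u)D_{i0}\delta_i=\frac{\beta_i}2\,\e\,\big[\kappa_i-s_i(M(\tau)s)_i\big]+o(E),\qquad i\in J .
\end{equation}

\begin{proof}[\bf Proof of Proposition \ref{locate}]
Lemma \ref{expand} applies, and the left sides of \eqref{dil} and \eqref{tra} vanish. Order the bubbles so that $\lambda_1\le\dots\le\lambda_p$. We may assume that $\e/E$ and all the ratios $\gamma_i/E$ converge.

\step1 \emph{If $y_i=y_j$ and $i\ne j$, then $e_{ij}=o(E)$.} Call $i$ \emph{secondary} if $y_j=y_i$ for some $j<i$. If such an index is centred, then
\begin{equation}\label{second}
\frac{\gamma_j}{\gamma_i}\ge c\Big(\frac{\lambda_i}{\lambda_j}\Big)^{\beta_i}(1+|\zeta_j|)^{\beta_i-1}\to\infty ,
\end{equation}
since otherwise $\lambda_i/\lambda_j$ and $\zeta_j$, and with them $Q_{ij}$, would be bounded along a subsequence. If it is not centred, then $A_{i0}=0$ by (a). So $\gamma_iA_{i0}=o(E)$ for every secondary $i$.

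We show by descending induction on the secondary index $i$ that $e_{ij}=o(E)$ for all $j\ne i$. If $j>i$ and $y_j=y_i$, then $j$ is secondary and this is already known. To every other $j$, \eqref{good} applies. Thus \eqref{dil} says that a combination of $\e$ and of these $e_{ij}$, with coefficients bounded below by some $c>0$, is $o(E)$. Each term is then $o(E)$. (This induction plays the part of the weights $2^i$ in \cite{ACH}.)

\step2 Let $J=\{i:\ \lim\gamma_i/E>0\}$ and $t=\lim\e/E$. By Step 1 and \eqref{far}, equation \eqref{tra} reduces to $\gamma_iA_{ik}=o(E)$ for $k\ge1$. By (a) and (b), every $i\in J$ is therefore centred, with $\zeta_i\to0$. By \eqref{second} it is not secondary. So the points $y_i$, $i\in J$, are distinct and form a set $\tau\subset\K$.

If $i\notin J$, then $e_{ij}=o(E)$ for all $j\ne i$, by Step 1 and \eqref{far}, and \eqref{dil} gives $t=0$. In particular $J\ne\emptyset$, since otherwise $E=o(E)$.

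\step3 For $i\in J$ let $\bar s_i=\lim(\gamma_i/E)^{1/2}>0$. Dividing \eqref{reduced} by $E$, we obtain
\begin{equation}\label{balance}
\bar s_i\,(M(\tau)\bar s)_i=\kappa_i\,t,\qquad i\in J .
\end{equation}
The off-diagonal entries of $M(\tau)$ are nonpositive, so $\rho(\tau)$ has an eigenvector $w$ with nonnegative entries. From $\rho(\tau)\,w\cdot\bar s=w\cdot M(\tau)\bar s$ we see that $\rho(\tau)=0$ if $t=0$, and $\rho(\tau)>0$ if $t>0$.

Suppose that $t=0$. For a point $y_i\in\tau\setminus\K_{n-2\sigma}$, \eqref{balance} would give $M_{ii}=0$, which $(f)_\beta$ excludes. So $\tau\subset\K_{n-2\sigma}$, and $\rho(\tau)=0$ contradicts $(A_1)$.

Hence $t>0$. It follows that $\tau\in\Pinf$, that $J$ contains all the indices, and that $E=O(\e)$. By \eqref{balance}, $\lim s=\bar s/\sqrt t$ is a critical point of $F$, so $s\to s^*$. Moreover $\omega_i=s_i^{2/\beta_i}\zeta_i\to0$, $\theta_i=O(\e)$ and $\|v\|=o(\sqrt\e)$. Thus $u\in\Oo_\tau$ for small $\e$.
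\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{degree}]
For $\tau=\emptyset$ the claim follows from \eqref{lower} and $I''(0)=\mathrm{Id}$. Let $\tau\ne\emptyset$.

\step1 \emph{Coordinates.} The space $T$ has the basis
$$
\partial_{\alpha_i}W=\delta_i,\qquad\partial_{s_i}W=-\frac{2\alpha_i}{\beta_is_i}D_{i0}\delta_i,\qquad\partial_{\omega_{ik}}W=\alpha_is_i^{-2/\beta_i}D_{ik}\delta_i .
$$
Since $PD_{ik}\delta_i=q\delta_i^{q-1}D_{ik}\delta_i$, it follows from \eqref{rescale} and $e_{ij}\to0$ that the Gram matrix of this basis tends to a positive diagonal matrix. The second derivatives of $W_\xi$ are bounded in $H$, because their images under $P$ are $O(\sum\delta_i^q)$. On $\overline{\Oo}_\tau$ we have $\alpha_i\to K(y_i)^{-m/4\sigma}$, so $\xi$ stays in a ball of radius $2\eta$. For small $\eta$, independent of $\e$, these bounds give $\|W_\xi-W_{\xi'}\|\ge c|\xi-\xi'|$ on that ball.

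They also show that $(\xi,v)\mapsto W_\xi+v$ is a local diffeomorphism for $v\perp T$ and $\|v\|<2\sqrt\e$. This map is injective, since $W_\xi+v=W_{\xi'}+v'$ implies
$$
\|W_\xi-W_{\xi'}\|^2=\langle v'-v,W_\xi-W_{\xi'}\rangle\le C\sqrt\e\,|\xi-\xi'|^2 .
$$
So $\Oo_\tau$ is open and $(\xi,v)$ are coordinates near its closure. At a boundary point, one of the defining inequalities is an equality.

\step2 \emph{A model field.} Let $\Psi(W_\xi+v)=v+Y(\xi)$, where $Y(\xi)\in T$ is determined by
\begin{equation}\label{model}
\langle Y,\partial_{\alpha_i}W\rangle=-\theta_i,\qquad\langle Y,\partial_{s_i}W\rangle=s_i-s_i^*,\qquad\langle Y,\partial_{\omega_{ik}}W\rangle=-b_k(y_i)\,\omega_{ik}.
\end{equation}
Then $\Psi$ is a compact perturbation of the identity. Its only zero in $\overline{\Oo}_\tau$ is given by $v=0$, $\theta=0$, $s=s^*$, $\omega=0$. At this point $D\Psi$ is the identity on $T^\perp$ and preserves $T$. Its determinant on $T$ has the sign of the Jacobian, with respect to $\xi$, of the right sides of \eqref{model}. That Jacobian matrix is triangular and invertible. As $\partial\theta_i/\partial\alpha_i>0$, it has $p+\sum_i(n-\tilde i(y_i))$ negative diagonal entries. Hence $\deg(\Psi,\Oo_\tau,0)=(-1)^{i(\tau)_\infty+1}$.

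\step3 \emph{The linear homotopy from $\nabla I$ to $\Psi$ has no zero on $\partial\Oo_\tau$ for small $\e$.} Otherwise there is a sequence $u\in\partial\Oo_\tau$ with $\nabla I(u)=-t\Psi(u)$ and $t\ge0$. It is concentrating, all its indices are centred, and by \eqref{far} all the $\gamma_i$ and $E$ are comparable to $\e$. We have $I'(u)v=-t\|v\|^2$ and $I'(u)\delta_i=t\theta_i$, so \eqref{signs} holds. Lemma \ref{expand} gives $\|v\|=o(\sqrt\e)$ and $\theta_i=O(\e)$.

Next, \eqref{model} gives $b_k(y_i)\omega_{ik}\,I'(u)D_{ik}\delta_i\ge0$. By \eqref{tra} and \eqref{far}, this implies $b_k(y_i)(\lim\omega_{ik})A_{ik}\le0$. Since $\zeta_i=s_i^{-2/\beta_i}\omega_i$, property (b) forces $\omega\to0$.

Now \eqref{reduced} applies with $J=\{1,\dots,p\}$. It reads $I'(u)\partial_{s_i}W=\e\,\partial_iF(s)+o(\e)$. On the other hand, $\sum_i(s_i-s_i^*)I'(u)\partial_{s_i}W\le0$ by \eqref{model}. Thus $(s-s^*)\cdot\nabla F(s)\le o(1)$, and strict convexity gives $s\to s^*$.

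All the inequalities defining $\Oo_\tau$ are therefore strict at $u$ for small $\e$, a contradiction. The proposition follows from the homotopy invariance of the degree.
\end{proof}

\section{Proof of Theorem \ref{TH}}

Suppose that \eqref{main} has no solution. Take $L$ and $\e$ as in Theorem \ref{count}, and let $L_0=-C_0-1$. Neither $[L,L+C_0]$ nor $[L_0,L_0+C_0]$ contains a critical value of $I$. By Lemma \ref{acyclic}, both $I^L$ and $I^{L_0}$ have the homology of a point, so $\chi(I^L,I^{L_0})=0$.

By the block form of $M(\tau)$, the members of $\Pinf$ are the unions $\tau\cup\tau'$ with $\tau\in\Ceq\cup\{\emptyset\}$ and $\tau'\in\Cless\cup\{\emptyset\}$. The number $i(\tau)_\infty+1=\sum_{y\in\tau}(n+1-\tilde i(y))$ is additive under disjoint unions. Theorem \ref{count} therefore gives
$$
0=\sum_{\tau\in\Pinf}(-1)^{i(\tau)_\infty+1}=(1-\Sigma_1)(1-\Sigma_2).
$$
This says that $\Sigma_1+\Sigma_2-\Sigma_1\Sigma_2=1$, contrary to the hypothesis.\qed

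\appendix
\section{Appendix: expansion of the gradient}

We prove Lemma \ref{expand}. Put $w_i=\alpha_i\delta_i$ and $E'=E+\sum|\theta_i|$, so that $E'\to0$. At each point of $S^n$, let $\mu$ be the largest and $\nu$ the second largest of the numbers $\delta_1,\dots,\delta_p$, with $\nu=0$ if $p=1$. By \eqref{size} we have $\delta_i^{-\e}\le C$. So in upper bounds, the exponent $q-\e$ on a bubble may be replaced by $q$.

\step1 \emph{The error terms.} Define $h_i$ by
\begin{equation}\label{hdef}
1+h_i=K\alpha_i^{q-1-\e}\delta_i^{-\e}=(1+\theta_i)\,\frac K{K(a_i)}\,X_i^{m\e/2}.
\end{equation}
Then $Kf(w_i)=\alpha_i(1+h_i)\delta_i^q$ and $Kf'(w_i)=(q-\e)(1+h_i)\delta_i^{q-1}$. The three factors on the right of \eqref{hdef} are bounded, and $0\le X_i^{m\e/2}-1\le C\e\log X_i$. From $|\nabla K|\le C\ell(\cdot,y_i)^{\beta_i-1}$ we get $|K-K(a_i)|\le C\gamma_iX_i^{\beta_i/2}$. Hence
\begin{equation}\label{hbound}
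|h_i|\le C,\qquad|h_i-\theta_i|\le CE\,X_i^{m/2}.
\end{equation}
Since $m<n$, the function $(1+|z|^2)^{m/2}N$ is integrable on $\R^n$, and so $\int X_i^{m/2}\delta_i^{q+1}\le C$. This gives the first of the two estimates
\begin{equation}\label{basic}
\int|h_i|^t\delta_i^{q+1}=O(E')\quad(t\ge1),\qquad\int\mu^{q+1-t}\nu^t=o(E')\quad(1<t\le q+1).
\end{equation}
The second follows from Lemma \ref{inter} when $t<n/m$, and its integrand is nonincreasing in $t$.

Take $t=r:=(q+1)/q$ in \eqref{basic}, and note that $1<r<2$. Also apply H\"older's inequality to $|h_i|\cdot(\delta_j/\delta_i)$ for the measure $\delta_i^{q+1}$, using \eqref{basic} and Lemma \ref{inter}. We obtain
\begin{equation}\label{errors}
\|h_i\delta_i^q\|_{L^r}+\|\mu^{q-1}\nu\|_{L^r}=o(\sqrt{E'}),\qquad\int|h_i|\delta_i^q\delta_j=o(E')\quad(j\ne i).
\end{equation}

\step2 \emph{The remainder $v$.} By the mean value theorem,
\begin{equation}\label{sum}
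\Big|f(W)-\sum_jf(w_j)\Big|\le C\mu^{q-1}\nu .
\end{equation}
With \eqref{errors} and the Sobolev inequality, this gives $\|\nabla I(W)\|=o(\sqrt{E'})$. By \eqref{signs},
\begin{equation}\label{vineq}
0\ge I'(u)v\ge\|v\|^2-\int Kf'(W+|v|)\,v^2-o(\sqrt{E'})\|v\| .
\end{equation}
Where $\delta_i=\mu$ we have $W\le w_i+C\nu$. So for each fixed $\vartheta>0$,
$$
Kf'(W+|v|)\le(1+\vartheta)\,q\sum_i(1+|h_i|)\delta_i^{q-1}+C_\vartheta f'(\nu+|v|).
$$
By \eqref{basic} and $\|v\|\to0$, the functions $h_i\delta_i^{q-1}$ and $f'(\nu+|v|)$ tend to zero in $L^{(q+1)/(q-1)}$. They contribute $o(\|v\|^2)$ to \eqref{vineq}.

For the main term we may assume $v\ne0$. Let $\hat v=v/\|v\|$, choose M\"obius operators with $g_i1=\delta_i$, and let $\phi_i$ be the weak limit of $g_i^{-1}\hat v$. The tangent space at $1$ to the family of bubbles consists of the spherical harmonics of degree $1$. Hence $v\perp T$ implies that $\phi_i$ is orthogonal to the harmonics of degree $0$ and $1$. Since $g_i^{-1}g_j$ diverges for $i\ne j$, we also have $0\le\|\hat v-\sum g_i\phi_i\|^2\to1-\sum\|\phi_i\|^2$. Therefore
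$$
q\sum_i\int\delta_i^{q-1}\hat v^2=q\sum_i\int(g_i^{-1}\hat v)^2\to q\sum_i\int\phi_i^2\le\frac q{q_2}\sum_i\|\phi_i\|^2\le\frac q{q_2}<1 .
$$
For small $\vartheta$, \eqref{vineq} now gives $\|v\|=o(\sqrt{E'})$.

\step3 \emph{Linearization at the $i$-th bubble.} We have the pointwise inequalities
\begin{align*}
\delta_i\,|f(W+v)-f(W)-f'(W)v|&\le Cf'(W+|v|)\,v^2,\\
\delta_i\,|f'(W)-f'(w_i)|\,|v|&\le C\mu^{q-1}\nu\,|v|,\\
\delta_i\,\Big|f(W)-\sum_jf(w_j)-f'(w_i)(W-w_i)\Big|&\le C(\mu^{q-1}\nu^2+\mu\nu^q).
\end{align*}
The first follows from $\delta_i\le CW$, by Taylor's formula if $|v|\le W/2$ and term by term otherwise. The other two follow from Taylor's formula at $w_i$ where $\delta_i=\mu$. Elsewhere they follow from $\delta_i\le\nu$ and \eqref{sum}. By Steps 1 and 2, each right side has integral $o(E')$.

Let $\psi$ be $\delta_i$ or one of the $D_{ik}\delta_i$. Then $|\psi|\le C\delta_i$ and $\langle v,\psi\rangle=0$, so
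$$
I'(u)\psi=-\sum_j\alpha_j\int h_j\delta_j^q\psi-(q-\e)\int(1+h_i)\delta_i^{q-1}\psi\,(W-w_i+v)+o(E').
$$
By \eqref{errors} we may drop the terms $j\ne i$ from the sum, and $h_i$ from the last integral. Also $\int\delta_i^{q-1}\psi v=0$, because $\delta_i^{q-1}\psi$ is a constant multiple of $P\psi$. What remains is
\begin{equation}\label{master}
I'(u)\psi=-\alpha_i\int h_i\delta_i^q\psi-q\sum_{j\ne i}\alpha_j\int\delta_i^{q-1}\psi\,\delta_j+o(E').
\end{equation}

\step4 \emph{Conclusion.} For $\psi=\delta_i$, \eqref{master} and \eqref{hbound} give
$$
I'(u)\delta_i=-\alpha_i\theta_i\|1\|^2+O(E)+o(E').
$$
By \eqref{signs}, $|\theta_i|\le CE+o(E')$ for every $i$. Hence $E'=O(E)$, which proves the bounds on $\theta_i$ and $v$.

For $\psi=D_{ik}\delta_i$, $0\le k\le n$, we have $q\int\delta_i^{q-1}\psi\,\delta_j=D_{ik}e_{ij}$. Since $\int\delta_i^{q+1}$ does not depend on the parameters,
$$
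\int h_i\delta_i^q\psi=\frac1{q+1}\int(h_i-\theta_i)\,D_{ik}(\delta_i^{q+1}).
$$
Substitute $x=a_i+z/\lambda_i$. By \eqref{rescale}, $\lambda_i^{-n}D_{ik}(\delta_i^{q+1})$ is $O(N)$, and it tends to $\operatorname{div}(zN)$ if $k=0$ and to $-\partial_kN$ if $k\ge1$. By \eqref{hdef}, for each fixed $z$,
$$
h_i-\theta_i=\frac{\gamma_i}{K(y_i)}\,\Phi_i(z)+\frac{m\e}2\log(1+|z|^2)+o(E).
$$
After division by $E$, the bound \eqref{hbound} allows dominated convergence. An integration by parts then gives
$$
\int h_i\delta_i^qD_{i0}\delta_i=-c_2\e-\gamma_iA_{i0}+o(E),\qquad\int h_i\delta_i^qD_{ik}\delta_i=\gamma_iA_{ik}+o(E)\quad(k\ge1).
$$
Inserting these in \eqref{master} proves \eqref{dil} and \eqref{tra}.\qed

{\small
\begin{thebibliography}{99}

\bibitem{ACH} W. Abdelhedi, H. Chtioui and H. Hajaiej, \emph{A complete study of the lack of compactness and existence results of a fractional Nirenberg equation via a flatness hypothesis, I}, Anal. PDE 9 (2016), 1285--1315; arXiv:1409.5884.

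\bibitem{AB} A. Alghanemi and R. Ben Mahmoud, \emph{On a fractional Nirenberg equation: compactness and existence results}, Rev. Un. Mat. Argentina 68 (2025), 251--276.

\bibitem{ASCG} A. Alghanemi, K. A. Sharaf, H. Chtioui and M. Gdarat, \emph{Existence and multiplicity results for a fractional curvature problem}, Ann. Math. Blaise Pascal 32 (2025), 1--31.

\bibitem{B} A. Bahri, \emph{Critical Points at Infinity in Some Variational Problems}, Pitman Res. Notes Math. Ser. 182, Longman, 1989.

\bibitem{BC} A. Bahri and J.-M. Coron, \emph{The scalar-curvature problem on the standard three-dimensional sphere}, J. Funct. Anal. 95 (1991), 106--172.

\bibitem{Be} W. Beckner, \emph{Sharp Sobolev inequalities on the sphere and the Moser--Trudinger inequality}, Ann. of Math. 138 (1993), 213--242.

\bibitem{CS} L. Caffarelli and L. Silvestre, \emph{An extension problem related to the fractional Laplacian}, Comm. Partial Differential Equations 32 (2007), 1245--1260.

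\bibitem{Ch} K.-C. Chang, \emph{Infinite Dimensional Morse Theory and Multiple Solution Problems}, Birkh\"auser, 1993.

\bibitem{CLO} W. Chen, C. Li and B. Ou, \emph{Classification of solutions for an integral equation}, Comm. Pure Appl. Math. 59 (2006), 330--343.

\bibitem{G} P. G\'erard, \emph{Description du d\'efaut de compacit\'e de l'injection de Sobolev}, ESAIM Control Optim. Calc. Var. 3 (1998), 213--233.

\bibitem{JLX1} T. Jin, Y. Y. Li and J. Xiong, \emph{On a fractional Nirenberg problem, part I: blow up analysis and compactness of solutions}, J. Eur. Math. Soc. 16 (2014), 1111--1171.

\bibitem{JLX2} T. Jin, Y. Y. Li and J. Xiong, \emph{On a fractional Nirenberg problem, part II: existence of solutions}, Int. Math. Res. Not. (2015), 1555--1589.

\bibitem{JLX3} T. Jin, Y. Y. Li and J. Xiong, \emph{The Nirenberg problem and its generalizations: a unified approach}, Math. Ann. 369 (2017), 109--151.

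\bibitem{LTWZ} Y. Li, Z. Tang, H. Wang and N. Zhou, \emph{Unified results of compactness and existence for prescribing fractional $Q$-curvatures problem}, arXiv:2210.06967.

\bibitem{LTZ} Y. Li, Z. Tang and N. Zhou, \emph{Compactness and existence results of the prescribing fractional $Q$-curvatures problem on $\mathbb S^n$}, arXiv:2204.10583.

\bibitem{Li} Y. Y. Li, \emph{Prescribing scalar curvature on $S^n$ and related problems, part II: existence and compactness}, Comm. Pure Appl. Math. 49 (1996), 541--597.

\bibitem{Li2} Y. Y. Li, \emph{Remark on some conformally invariant integral equations: the method of moving spheres}, J. Eur. Math. Soc. 6 (2004), 153--180.

\bibitem{MM1} A. Malchiodi and M. Mayer, \emph{Prescribing Morse scalar curvatures: blow-up analysis}, arXiv:1812.09457.

\bibitem{MM2} A. Malchiodi and M. Mayer, \emph{Prescribing Morse scalar curvatures: subcritical blowing-up solutions}, arXiv:1812.09461.

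\bibitem{MM3} A. Malchiodi and M. Mayer, \emph{Prescribing Morse scalar curvatures: pinching and Morse theory}, arXiv:1909.03190.

\bibitem{MP} A. Marino and G. Prodi, \emph{Metodi perturbativi nella teoria di Morse}, Boll. Un. Mat. Ital. (4) 11 (1975), suppl., 1--32.

\bibitem{PP} G. Palatucci and A. Pisante, \emph{A global compactness type result for Palais--Smale sequences in fractional Sobolev spaces}, arXiv:1412.8392.

\bibitem{SZ} R. Schoen and D. Zhang, \emph{Prescribed scalar curvature on the $n$-sphere}, Calc. Var. Partial Differential Equations 4 (1996), 1--25.

\bibitem{St} M. Struwe, \emph{A global compactness result for elliptic boundary value problems involving limiting nonlinearities}, Math. Z. 187 (1984), 511--517.

\end{thebibliography}
}

\end{document}
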